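# Quickest detection with social learning: short proofs by comparing stopping times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krishnamurthy proved that detecting a change from the decisions of social learners costs at least as much as detecting it from their signals. He also gave conditions under which the optimal policy has a single monotone switching curve. We prove both theorems by comparing three nested classes of stopping times, without value iteration, monotonicity of Bayesian filters or lattice programming. The proof of the switching-curve theorem needs two fewer hypotheses and identifies the stopping set as an explicit polytope.

## 1. Known results and what is new

Theorem numbers and hypothesis labels refer to the arXiv version of Krishnamurthy's paper [K]. Its central structural result is the switching-curve theorem (Theorem 5). Its "first main result" is the cost comparison (Theorem 1). We prove both in full.

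**Known proofs.** The proof of Theorem 5 in [K] uses:

- a decomposition of the belief simplex into polytopes (Theorem 2 there);
- four monotonicity properties of the social learning filter (Theorem 10 there), which rest on results of Karlin–Rinott, Lovejoy and Whitt;
- induction along value iteration, and convergence of that iteration;
- Topkis's theorem on submodular minimisation and Lovejoy's theorem on convex policy regions.

The monograph [K16] also obtains its switching curves by lattice programming. I know of no other proof of Theorem 5.

The proof of Theorem 1 in [K] first shows that the classical value iterates are concave. It then applies Jensen's inequality to a Blackwell garbling, runs a second induction and passes to the limit. The later variants [K20, SKS] also use Blackwell dominance.

**What is new.** Our proof of Theorem 5 rests on one observation. The change is irreversible, so once the agents herd on "the change has occurred" they herd forever. The detector can then only choose a deterministic waiting time, whose cost is linear in the prior. This gives a much shorter proof and a stronger theorem:

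1. The stopping set is given by finitely many explicit linear inequalities. In [K] its boundary is estimated by simulation.
2. Hypotheses (C2) and (PH)(ii) of [K] are not needed.
3. The policy agrees with that of a detector with uninformative signals for every phase-type change time. Theorem 5(iii) of [K] states this for geometric change times.

Section 5 treats the other two main results listed in the conclusions of [K]. Theorem 3 has a short proof by the same method. Theorem 4 is false as stated, and we give a counterexample. We do not treat the separate adaptive-sensing model (Theorem 8), to which the argument in [K] also applies.

**Credit.** That more information cannot hurt is folklore, and is the easy half of Blackwell's theorem [Bl]. For Theorem 1 we only apply this principle directly to whole trajectories. Comparison with open-loop policies goes back at least to Åström [Å], and information cascades to [Ba, BHW]. Krishnamurthy already notes that actions are uninformative in the herding region, and that (C2) is automatic for two states. Propagating monotone vectors through a monotone kernel is standard; see [APZ] for a recent use in a related problem.

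## 2. Model and statements

A hidden Markov chain $(x_k)_{k\ge0}$ on $\{1,\dots,X\}$, with $X\ge2$, has transition matrix $P$. Its initial law $\pi$ lies in the probability simplex $\Pi$, whose vertices are $e_1,\dots,e_X$. State 1 ("the change has occurred") is absorbing, and the other states are transient.

Given the chain, the signals $y_1,y_2,\ldots\in\{1,\dots,Y\}$ are independent, and $y_k=y$ with probability $B_{x_ky}$. Agent $k$ sees $y_k$ and the earlier actions $a_1,\dots,a_{k-1}$. It announces an action $a_k$, from a finite set, that minimises the conditional expectation of $c(x_k,a)$. Ties are broken by a fixed rule. Rows $2,\dots,X$ of $B$ are equal, and so are those of $c$. The *public belief* $\pi_k$ is the law of $x_k$ given $a_1,\dots,a_k$.

Fix a delay cost $d>0$, a discount factor $\rho\in[0,1]$, and false-alarm costs $f\ge0$ with $f(1)=0$. Raising the alarm at time $\tau\in\{0,1,\dots,\infty\}$ costs
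$$
J_\pi(\tau)=\mathbb E_\pi\Big[d\sum_{0\le k<\tau}\rho^k\,\mathbf 1\{x_k=1\}+\rho^\tau f(x_\tau)\,\mathbf 1\{\tau<\infty\}\Big].
$$
Define three functions as the infimum of $J_\pi(\tau)-J_\pi(0)$:

- $\underline V(\pi)$, over stopping times of the signals (classical detection);
- $V(\pi)$, over stopping times of the actions (detection with social learning);
- $W(\pi)$, over constant times.

The *stopping set* is $\mathcal S=\{V=0\}$. The optimal policy is $\mu^*=1$ (stop) on $\mathcal S$ and $\mu^*=2$ (continue) elsewhere. The objects $\underline V,V,\mathcal S,\mu^*$ are those of [K], which describes them through Bellman's equation. The appendix records the routine check that the two descriptions agree.

**Theorem A** (contains [K, Theorem 1]). *For every prior, $\underline V\le V\le W$.*

From now on there are two actions, as in [K, Theorem 5]. Put
$$
\alpha=c(1,2)-c(1,1),\qquad \beta=c(2,1)-c(2,2).
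$$
Let $p$ be the probability of $\{x_k=1\}$ given $a_1,\dots,a_{k-1}$. By Bayes' rule, agent $k$ with signal $y$ chooses action 1 exactly when
$$
\alpha B_{1y}\,p>\beta B_{2y}\,(1-p). \tag{1}
$$
Ties go to action 2, as in [K]. Let $p(\pi)=\mathbb P_\pi(x_1=1)$, and define
$$
H=\{\pi\in\Pi:\ (1)\text{ holds for }y=Y\text{ and }p=p(\pi)\}.
$$
This is the region called $\mathcal P_{Y+1}$ in [K]. Also put
$$
C=de_1-(I-\rho P)f,\qquad g_n=\sum_{k=0}^{n-1}\rho^kP^kC .
$$
Since $C(1)=d$ and absorption is certain, every entry of $P^nC$ tends to $d>0$. Fix $N\ge1$ with $P^NC\ge0$.

For $u,v\in\Pi$, write $u\ge_r v$ if $u_iv_j\le u_jv_i$ for all $i<j$. This is the likelihood ratio order. A matrix is TP2 if all its $2\times2$ minors are nonnegative. We use the following hypotheses of [K].

| Label | Hypothesis |
|---|---|
| (A1) | $B$ is TP2. |
| (A2) | $P$ is TP2. |
| (A3) | $C(1)\ge C(2)\ge\dots\ge C(X)$. |
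| (S) | $\alpha>0$ and $\beta>0$. |
| (PH)(i) | $C(i)<0$ for $i\ge2$. |
| (C3) | $\{\pi\in\Pi: C\cdot\pi=0\}\subseteq H$. |

**Theorem B** (contains [K, Theorem 5]). *Assume (A1), (S), (PH)(i) and (C3). Then*
$$
\mathcal S=\{\pi\in\Pi:\ g_n\cdot\pi\ge0\ \text{ for } n=1,\dots,N\}. \tag{2}
$$
*Moreover:*

*(i) $\mu^*=2$ outside $H$.*

*(ii) $\mathcal S$ is a convex polytope contained in $H$. In particular, its boundary is differentiable almost everywhere.*

*(iii) $\mu^*$ is the optimal policy of the classical problem with uniformly distributed signals and the same $P,d,f,\rho$.*

*(iv) If (A2) and (A3) also hold, then $u\ge_r v$ implies $\mu^*(u)\ge\mu^*(v)$ for all $u,v\in\Pi$. In addition, the boundary of $\mathcal S$ relative to $\Pi$ meets each segment with an endpoint at $e_1$ or $e_X$ at most once.*

Part (i) is printed in [K] with $\mathcal P_1$ in place of $\mathcal P_{Y+1}$. The discussion following the theorem there shows that this is a misprint.

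## 3. Proofs

### Proof of Theorem A

Fix $\pi$. By induction, $a_k$ is a function of $y_1,\dots,y_k$. So every stopping time of the actions is a stopping time of the signals, with the same cost. Every constant is a stopping time of the actions. Taking infima gives $\underline V\le V\le W$. ∎

### Proof of Theorem B

**Step 1: the cost of a constant time.** From the definition of $J$,
$$
J_\pi(k+1)-J_\pi(k)=\rho^k\,\mathbb E_\pi\big[d\,\mathbf 1\{x_k=1\}+\rho f(x_{k+1})-f(x_k)\big]=\rho^k(P^kC)\cdot\pi .
$$
Hence $J_\pi(n)-J_\pi(0)=g_n\cdot\pi$. The increments are nonnegative for $k\ge N$, and $J_\pi(\infty)=\lim_nJ_\pi(n)$ because $P^nf\to0$. Therefore
$$
W=\min(0,G),\qquad\text{where } G(\pi)=\min_{1\le n\le N}g_n\cdot\pi .
$$

**Step 2: $V=W$ on $H$.** Let $\pi\in H$ and $p_k=\mathbb P_\pi(x_k=1)$. State 1 is absorbing, so $p_k\ge p_1=p(\pi)$ for $k\ge1$. Thus (1) holds for $y=Y$ and $p=p_k$. By (A1), the ratio $B_{2y}/B_{1y}$ is largest at $y=Y$. So (1) holds with $p=p_k$ for every signal that can occur.

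Suppose $a_1=\dots=a_{k-1}=1$ almost surely. Conditioning on these actions changes nothing, so agent $k$ uses $p=p_k$ and also chooses 1. By induction, all actions equal 1 almost surely. Every stopping time of the actions is then almost surely constant, so $V(\pi)=W(\pi)$.

**Step 3: $C\cdot\pi<0$ outside $H$.** Suppose $C\cdot\pi\ge0$. The point $\pi$ lies on a segment from $e_1$ to some $\bar\pi\in\Pi$ with $\bar\pi(1)=0$. By (PH)(i), $C\cdot\bar\pi<0$. So some $\nu$ between $\bar\pi$ and $\pi$ has $C\cdot\nu=0$, and $\nu\in H$ by (C3). The linear function $p(\cdot)$ is largest at $e_1$, so $p(\pi)\ge p(\nu)$. Hence $\pi\in H$.

**Formula (2) and parts (i), (ii).** On $H$ we have $V=W$. Outside $H$ we have $V(\pi)\le W(\pi)\le C\cdot\pi<0$, since $g_1=C$. Thus
$$
\mathcal S=\{V=0\}=\{W=0\}=\{G\ge0\}\subseteq H .
$$

**Part (iii).** Uniformly distributed signals are independent of the chain. The cost of any stopping time of such signals is therefore an average of costs of constant times. So that problem has value function $W$ and stopping set $\{W=0\}=\mathcal S$.

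**Part (iv).** If $h_1\ge\dots\ge h_X$ and $u\ge_r v$, then
$$
h\cdot u-h\cdot v=\sum_{i<j}(h_i-h_j)(u_iv_j-u_jv_i)\le0. \tag{3}
$$
By (A2), each row of $P$ is $\ge_r$ the preceding row. So (3) shows that $P$ maps nonincreasing vectors to nonincreasing vectors. By (A3), every $g_n$ is therefore nonincreasing. Applying (3) to each $g_n$ gives $G(u)\le G(v)$, and hence $\mu^*(u)\ge\mu^*(v)$.

For the last assertion, note that $G$ is continuous and so vanishes on the boundary of $\mathcal S$. It suffices to show that $G(u)=0$ implies $G(w)\ne0$ for $w=(1-t)u+te$, where $0<t\le1$ and $e\in\{e_1,e_X\}$.

- If $e=e_1$, then $G(w)\ge td>0$, because $g_n(1)\ge d$ for all $n\ge1$.
- If $e=e_X$, choose $n\le N$ with $g_n\cdot u=0$. Since $C\cdot u\ge0$, (PH)(i) gives $u_1>0$. As $g_n(1)>0$, some entry of $g_n$ must be negative, so $g_n(X)<0$. Then $G(w)\le t\,g_n(X)<0$. ∎

## 4. Remarks

**Weaker order assumptions.** Hypothesis (A2) was used only to show that $P$ preserves nonincreasing vectors, so stochastic monotonicity of $P$ is enough. Since each $g_n$ is nonincreasing, $\mu^*$ is in fact monotone for first-order stochastic dominance.

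**Geometric change times.** For $X=2$, the quantity $(P^kC)\cdot\pi=p_kC(1)+(1-p_k)C(2)$ is nondecreasing in $k$. So (2) reduces to $C\cdot\pi\ge0$, that is,
$$
\pi(2)\le \frac{d}{d+f(2)(1-\rho P_{22})}.
$$

**Without (C3).** Theorem A and Steps 1 and 2 give $\{G\ge0\}\cap H\subseteq\mathcal S\subseteq\{G\ge0\}$ under (A1) and (S) alone.

## 5. The other two main results of [K]

Nothing in this section is needed for Theorems A and B.

### 5.1 A constant state

Let $X=Y=2$, $P=I$ and $\rho<1$, and assume (A1) and (S). Here state 2 is not transient. Put $z=\beta\pi(2)/(\alpha\pi(1))$.

**Proposition C** ([K, Theorem 3]).

*(a) If the first action does not depend on the signal, then the public belief never moves and $V(\pi)=\min\{0,\,C\cdot\pi/(1-\rho)\}$. At such priors one stops exactly when $\pi(2)\le d/(d+f(2)(1-\rho))$.*

*(b) Let $B$ be symmetric, with $L=B_{11}/B_{21}\in(1,\infty)$. On each of the intervals $\{1/L\le z<1\}$ and $\{1\le z<L\}$, the function $V$ is concave and the stopping points form an interval, possibly empty.*

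Part (a) covers the regions $\mathcal P_1\cup\mathcal P_3$ of [K]. The intervals in (b) are its $[\eta_2,q)$ and $[q,\eta_1)$.

*Proof.* (a) The first action is uninformative and $P=I$, so $\pi_1=\pi$. By induction all actions are constant, so $V=W$. Now use $J_\pi(n)-J_\pi(0)=(1+\dots+\rho^{n-1})\,C\cdot\pi$ and $C=(d,\,-(1-\rho)f(2))$.

(b) We use the random-walk description of cascades from [BHW]. Let $m=\lfloor\log_Lz\rfloor$, evaluated at the current public belief. By (1), the next agent chooses 1 if $m\le-2$ and chooses 2 if $m\ge1$. In both cases $m$ stays fixed. If $m\in\{-1,0\}$, the agent announces its signal. Then $m$ falls by one after signal 1 and rises by one after signal 2.

So the map from signal sequences to action sequences depends on the prior only through $m$. On each of the two intervals, the admissible stopping times therefore form one fixed family of functions of the signals. Each has a cost linear in $\pi$. Thus $V$ is an infimum of linear functions there, so it is concave, and $\{V=0\}=\{V\ge0\}$ is an interval. ∎

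### 5.2 A counterexample to Theorem 4 of [K]

That theorem asserts that $\mathcal S=\{C\cdot\pi\ge0\}$ under (A1)–(A3), (S), (PH)(i) and two further hypotheses. For $X=2$ these read as follows.

- (PH)(ii): at the prior $e_2$, the agent chooses action 2 whatever its signal.
- (C1): from the prior $\nu$ with $C\cdot\nu=0$, every possible next public belief satisfies $C\cdot\pi_1\ge0$.

Take $d=\rho=1$, $f=(0,2)$ and
$$
P=\begin{pmatrix}1&0\\ 1/2&1/2\end{pmatrix},\qquad
B=\begin{pmatrix}0.9&0.1\\0.1&0.9\end{pmatrix},\qquad
c=\begin{pmatrix}0&1\\28&0\end{pmatrix}.
$$
Then $C=(1,-1)$, and (A1)–(A3), (S) and (PH)(i) hold. By (1), the agent always chooses 2 if $p\le28/37$, and announces its signal if $28/37<p\le252/253$.

At $e_2$ we have $p=1/2$, so (PH)(ii) holds. At $\nu=(1/2,1/2)$ we have $p=3/4<28/37$. The next belief is then $(3/4,1/4)$, so (C1) holds.

Now let $\pi=(0.52,0.48)$, so that $C\cdot\pi>0$. Here $p=0.76>28/37$, so $a_1=y_1$. Stop at time 1 if $a_1=1$, and at time 2 otherwise. This costs
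$$
0.52+0.76\cdot0.1+2\,(0.24\cdot0.1+0.24\cdot0.9\cdot0.5)=0.86,
$$
whereas $J_\pi(0)=0.96$. So $\pi\notin\mathcal S$, contrary to the assertion.

The gap is in the proof of Lemma 3 of [K]. It applies monotonicity of the filter across different polytopes, while Theorem 10(2) there gives it only within one.

The example also shows that (C3) cannot be dropped from Theorem B. At the prior $(0.51,0.49)$ we have $p=0.755<28/37$, so $a_1$ is constant. A stopping time is then almost surely $0$, almost surely $1$, or almost surely at least $2$. The respective costs are $0.98$, $1$, and at least $0.51+0.755$. So $\mathcal S$ contains $(0.51,0.49)$ and $e_1$ but not $(0.52,0.48)$, and is not convex.

## Appendix: agreement with Bellman's equation

In [K] the optimal cost is identified with the bounded solution of
$$
U(\pi)=\min\{0,\ C\cdot\pi+\rho\,\mathbb E_\pi U(\pi_1)\}. \tag{4}
$$
We number the first decision time 0, in agreement with (4). Conditioning on the first action shows that our $V$ is a bounded solution. For completeness, here is the standard proof that every bounded solution $U$ equals $V$, and that $\tau^*=\inf\{k:U(\pi_k)=0\}$ is optimal.

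Put $\bar U(\pi)=U(\pi)+f\cdot\pi$. By (4),
$$
M_n=d\sum_{k<n}\rho^k\pi_k(1)+\rho^n\bar U(\pi_n)
$$
is a submartingale, and $M_{n\wedge\tau^*}$ is a martingale.

If a stopping time $\tau$ has finite expected delay cost, then $\rho^n\,\mathbb P_\pi(\tau>n)\to0$. This is clear for $\rho<1$. For $\rho=1$ it holds because absorption is certain, so the delay is almost surely infinite on $\{\tau=\infty\}$.

Let $J_\pi(\tau)<\infty$. Since $U\le0$, letting $n\to\infty$ in $\bar U(\pi)\le\mathbb E_\pi M_{n\wedge\tau}$ gives $\bar U(\pi)\le J_\pi(\tau)$.

For $\tau^*$, the equality $\bar U(\pi)=\mathbb E_\pi M_{n\wedge\tau^*}$ and boundedness of $\bar U$ show that the expected delay cost is finite. Letting $n\to\infty$ then gives $\bar U(\pi)=J_\pi(\tau^*)$. Hence $U=V$ and $\tau^*$ is optimal. The same argument, with signals in place of actions, applies to $\underline V$. ∎

## References

[APZ] K. Avrachenkov, A. Piunovskiy and Y. Zhang, *Threshold structure of optimal policies in restart POMDPs*, arXiv:2608.10936.

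[Å] K. J. Åström, *Optimal control of Markov processes with incomplete state information*, J. Math. Anal. Appl. 10 (1965), 174–205.

[Ba] A. Banerjee, *A simple model of herd behavior*, Quart. J. Econ. 107 (1992), 797–817.

[BHW] S. Bikhchandani, D. Hirshleifer and I. Welch, *A theory of fads, fashion, custom, and cultural change as informational cascades*, J. Polit. Econ. 100 (1992), 992–1026.

[Bl] D. Blackwell, *Equivalent comparisons of experiments*, Ann. Math. Statist. 24 (1953), 265–272.

[K] V. Krishnamurthy, *Quickest detection with social learning: interaction of local and global decision makers*, arXiv:1007.0571.

[K16] V. Krishnamurthy, *Partially Observed Markov Decision Processes*, Cambridge University Press, 2016, Chapters 12–13.

[K20] V. Krishnamurthy, *Quickest change detection of time inconsistent anticipatory agents. Human-sensor and cyber-physical systems*, arXiv:2003.10910.

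[SKS] L. Snow, V. Krishnamurthy and B. M. Sadler, *Quickest detection for human-sensor systems using quantum decision theory*, arXiv:2208.08583.
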